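\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}

\newcommand{\mean}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\kl}{\operatorname{KL}}
\newcommand{\gammadist}{\textsf{Gamma}}
\newcommand{\betadist}{\textsf{Beta}}
\newcommand{\ex}{\textsf{Exp}}
\newcommand{\bern}{\textsf{Bern}}
\newcommand{\gbas}{\textsf{GBAS}}
\newcommand{\nmas}{\textsf{NMAS}}
\newcommand{\shift}{\textsf{Shift}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\tail}{\bar\Phi}
\newcommand{\F}{\mathcal{F}}
\newcommand{\good}{\mathcal{G}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{An unbiased estimate of a bounded mean with known relative error
distribution and running time optimal to second order}
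\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_1,X_2,\ldots$ be independent copies of a $[0,1]$ random variable with
unknown mean $\mu>0$ and unknown variance $\sigma^2$. Huber's Gamma Bernoulli
approximation scheme gives an unbiased estimate of $\mu$ whose relative error
has a known distribution. For relative variance $1/k$ it uses $(k+2)/\mu$
draws on average, whatever the value of $\sigma^2$. This paper gives an
estimate with the same properties that uses on average at most
\[
 k\sigma^2\mu^{-2}+C\mu^{-1}\sqrt{k\ln(1+\min\{k,\mu/\sigma^2\})}
\]
draws, where $C$ is an absolute constant. The first term is the
Cram\'er--Rao bound. For a coin with a fixed chance $p<1$ of heads, the cost
falls from $(k+2)/p$ to $[k(1-p)+O(\sqrt k)]/p$. A matching lower bound for
coins shows that the second term, logarithm included, is of the best possible
order for a bound that is uniform in $p$. Upper and lower bounds are also
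given for the cost of relative error $\epsilon$ with confidence $1-\delta$.
\end{abstract}

\section{Introduction}

Let $X_1,X_2,\ldots$ be independent, identically distributed (iid) copies of
a random variable $X\in[0,1]$ with mean $\mu>0$ and variance $\sigma^2$. Note
that $\sigma^2\le\mu$. The main example is a coin, $X\sim\bern(p)$, for which
$\mu=p$ and $\sigma^2/\mu=1-p$. The goal is an estimate $\hat\mu$ whose
relative error $\hat\mu/\mu-1$ has a single known distribution, no matter what
the distribution of $X$ is. Such an estimate yields exact confidence
statements at every level at once. This paper determines how many draws it
requires.

\begin{definition}
An \emph{algorithm} reads $X_1,X_2,\ldots$ in order, may use independent
auxiliary randomness, and gives its output at an almost surely finite stopping
time $T$, its \emph{running time}. Only draws of $X$ are counted.
\end{definition}

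Dagum, Karp, Luby and Ross~\cite{dklr} showed how to obtain
$\prob(|\hat\mu/\mu-1|>\epsilon)\le\delta$ with
$O(\max\{\sigma^2,\epsilon\mu\}\epsilon^{-2}\mu^{-2}\ln(2/\delta))$ draws on
average. Their constants are not sharp, and their error distribution depends on
$X$. Huber~\cite{huber2013} removed this dependence with the Gamma Bernoulli
approximation scheme (\gbas{}). With parameter $k$, it is unbiased, has
$\mean[T]=k/\mu$, and has $\mu/\hat\mu\sim\gammadist(k,k-1)$, the Gamma
distribution with shape $k$ and rate $k-1$. In particular
$\var(\hat\mu/\mu)=1/(k-2)$. Feng, Huber and Ruan~\cite{fhr} later reduced the
value of $k$ needed for given $(\epsilon,\delta)$ by rescaling the estimate.
Mendo and Hernando~\cite{mendo} had studied the best guaranteed confidence for
the underlying stopping rule.

The weakness of \gbas{} is that it ignores the variance. For coins it uses
$1/(1-p)$ times the number of flips suggested by the Central Limit Theorem.
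Huber~\cite{huber2022} regained this factor asymptotically, for small
$\epsilon$ and $\delta$, with a two-stage method. That method and its unbiased
variant both give up the known error distribution. The same is true of
efficient estimates in other settings, such as the sequential procedure of
N\'adas~\cite{nadas} and the fixed sample size estimate of Lee and
Valiant~\cite{leevaliant}. Stein's two-stage procedure~\cite{stein} does have
an exact error distribution, but it needs normal data.

No faster way of producing the output of \gbas{} exists: its Gamma
distribution already forces $\mean[T]\ge k/p$ (Lemma~\ref{LEM:gamma}). So the
error distribution has to change. The one used here is a normal scale mixture
with slightly thickened tails, and the method is called the normal mixture
approximation scheme (\nmas{}). Throughout, $C$ and $c$ are positive absolute
constants that may change from line to line, and $\mu/0=1/0=\infty$.

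\begin{theorem}
\label{THM:upper}
Let $j\ge3$ be an integer, $\kappa\in(0,1]$ and $\gamma>0$. For every
distribution on $[0,1]$ with mean $\mu>0$, the output of \nmas{} satisfies
\begin{equation}
\label{EQ:law}
 \frac{\hat\mu}{\mu}-1\ \sim\ \gamma\,\frac{N\sqrt{1+2\Gamma}}{G},
\end{equation}
where $N$ is standard normal, $\Gamma\sim\gammadist(\kappa,1)$,
$G\sim\gammadist(j,j)$, and these are independent. In particular
$\mean[\hat\mu]=\mu$. Given $k\ge1$, take
\[
 j=\lceil\sqrt k\,\rceil+2,\qquad \kappa=\frac1j,\qquad
 \gamma^2=\frac{(j-1)(j-2)}{kj(j+2)}.
\]
Then $\var(\hat\mu/\mu)=1/k$ and
\begin{equation}
\label{EQ:cost}
 \mean[T]\le k\frac{\sigma^2}{\mu^2}
 +\frac C\mu\sqrt{k\ln\left(1+\min\{k,\mu/\sigma^2\}\right)}.
\end{equation}
\end{theorem}

Write $\phi$ and $\Phi$ for the standard normal density and distribution
function, and let $\tail=1-\Phi$. For $\delta\in(0,1/4]$, define $z$ by
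$2\tail(z)=\delta$. Then $z\ge1$ and
$c\ln(1/\delta)\le z^2\le2\ln(1/\delta)$.

\begin{theorem}
\label{THM:epsdelta}
Let $\epsilon\in(0,1)$ and $\delta\in(0,1/4]$. With
$j=\lceil8z^2/\epsilon\rceil$, $\kappa=\epsilon\delta/2$ and
$\gamma=\epsilon/(z(1+\epsilon))$, \nmas{} has
$\prob(|\hat\mu/\mu-1|>\epsilon)<\delta$ and
\[
 \mean[T]\le\frac{z^2\sigma^2}{\epsilon^2\mu^2}
 +\frac{C}{\epsilon\mu}
 \sqrt{\ln\frac1\delta\cdot\ln\frac{\min\{1/\epsilon,\mu/\sigma^2\}}{\delta}}.
\]
\end{theorem}

The first term here is the number of draws that would be used if $\sigma/\mu$
were known and sample averages were exactly normal. The first term
of~\eqref{EQ:cost} is a lower bound for unbiased estimates at every
distribution (Lemma~\ref{LEM:first}).

It is natural to hope that the second term of~\eqref{EQ:cost} could be
$C\sqrt k/\mu$ for all distributions, as it is when $\sigma^2/\mu$ is bounded
below. The next theorem shows that this is false, and that the logarithm
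in~\eqref{EQ:cost} is the right one. The parameter $q$ is a level below which
the algorithm is not asked to profit from a small value of $\sigma^2/\mu=1-p$.

\begin{theorem}
\label{THM:lower}
There are positive absolute constants $c,k_0,q_0,\epsilon_0$ for which the
following holds. Consider an algorithm for coins such that $\hat p/p$ has the
same distribution for all $p\in(0,1)$, and
\begin{equation}
\label{EQ:hyp}
 p\,\mean_p[T]\le k\max\{1-p,q\}+D\qquad\text{for all }p\in(0,1).
\end{equation}
\begin{enumerate}
\item[(a)] Let $k\ge k_0$ and $0\le q\le q_0$. If $\hat p$ is unbiased and
$\var(\hat p/p)\le1/k$, then
\[
 D\ge c\sqrt{k\ln\min\{k,1/q\}}.
\]
\item[(b)] Let $\epsilon\le\epsilon_0$, $\delta\le1/4$, $k=z^2/\epsilon^2$ and
$q=0$. If $\prob(|\hat p/p-1|>\epsilon)\le\delta$, then
\[
 D\ge c\,\epsilon^{-1}\sqrt{\ln(1/\delta)\ln(1/(\epsilon\delta))}.
\]
\end{enumerate}
\end{theorem}

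\nmas{} attains both bounds up to the constant. For (b) this is
Theorem~\ref{THM:epsdelta}. For (a), Theorem~\ref{THM:upper} covers all $q$ at
once. If $1-p\ge q/2$ or $q\le k^{-1/4}$, then the logarithm
in~\eqref{EQ:cost} is at most $C\ln\min\{k,1/q\}$. Otherwise
$k(q-(1-p))\ge k^{3/4}/2$, which absorbs the second term when $k$ is large.

Section~\ref{SEC:algorithm} gives the algorithm, Section~\ref{SEC:upper} proves
Theorems~\ref{THM:upper} and~\ref{THM:epsdelta}, and Section~\ref{SEC:lower}
proves the lower bounds.

\section{The \nmas{} Algorithm}
\label{SEC:algorithm}

Fix $\kappa\in(0,1]$ and let $Z=N\sqrt{1+2\Gamma}$, with $N$ and $\Gamma$ as in
Theorem~\ref{THM:upper}. Then $\var(Z)=1+2\kappa$, and $Z$ has characteristic
function
\[
 \psi(\omega)=e^{-\omega^2/2}(1+\omega^2)^{-\kappa}.
\]
The core of \nmas{} is a routine that, given $\tau>0$, returns an exact draw of
$\mu+\tau Z$.

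At each moment this routine has to produce a draw of $y+w(\mu-a)+sZ$ for known
numbers $y,w,a,s$. Each draw of $X$ lowers the weight $w$ on the unknown mean,
and at $w=0$ nothing unknown is left. The identity behind this is that of the
Poisson estimator of an exponential (see~\cite{beskos}). The practice of
replacing a sampling task by a random mixture of similar tasks is taken from
Huber's linear Bernoulli factory~\cite{huber2016}.

The difficulty is that each draw multiplies $\psi(\omega)$ by a factor
$1+ib\omega$. If $Z$ were normal, the result would be the transform of a signed
measure. Signed kernels are used in~\cite{lbp} for approximate reductions
between statistical models. Here the thickened tails of $Z$ cover the negative
part, so no approximation is needed. The first lemma measures what has to be
covered. Let $\phi_v$ be the normal density with mean $0$ and variance $v$.

\begin{lemma}
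\label{LEM:normal}
Let $K\ge8$, $K|\beta|\le1/4$ and $r=\beta^2(1+4K|\beta|)$. Then for all real
$t$,
\[
 (1+\beta t)\phi(t)-e^{-3K|\beta|^3}\phi_{1-r}(t-\beta)
 \ge-\tfrac13|\beta t|^3\phi(t)\,\ind(|t|>K).
\]
\end{lemma}

\begin{proof}
Note $r\le2\beta^2\le1/512$, and put $x=\beta t$. Use
$-\ln(1-r)\le r/(1-r)$, and then $3|t|\le Kt^2+K/2$, to get
\begin{align*}
 \ln\frac{\phi_{1-r}(t-\beta)}{\phi(t)}
 &\le\frac{r-\beta^2+2\beta t-rt^2}{2(1-r)}\\
 &\le2.01K|\beta|^3+x+3|\beta|^3|t|-x^2/2-2K|\beta|^3t^2\\
 &\le3K|\beta|^3+x-x^2/2-K|\beta|x^2.
\end{align*}
Next, $e^{x-x^2/2}\le1+x+|x|^3/3$ for all $x$. For $x\ge0$ this follows from
$\ln(1+x)\ge x-x^2/2$. For $x<0$ the second derivative of the left side is
$|x|(2+|x|)e^{-|x|-x^2/2}\le2|x|$, and integrating twice gives the bound. This
settles the case $|t|>K$. If $|t|\le K$, then $|x|\le K|\beta|\le1/4$, so
\[
 1+x+|x|^3/3\le(1+x)e^{|x|^3}\le(1+x)e^{K|\beta|x^2}.\qedhere
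\]
\end{proof}

\begin{lemma}
\label{LEM:split}
Let $L\ge4$, and let $b$ satisfy $L|b|\le1/12$ and $|b|\le\kappa e^{L^2}$. Set
\[
 \rho=(1-b^2-12L|b|^3)^{1/2},\qquad \alpha=1-\rho^{2\kappa}e^{-18L|b|^3}.
\]
There is a probability distribution $\nu$, given explicitly in terms of
$(b,L,\kappa)$, whose characteristic function $\hat\nu$ satisfies
\begin{equation}
\label{EQ:split}
 (1+ib\omega)\psi(\omega)
 =(1-\alpha)e^{ib\omega}\psi(\rho\omega)
 +\alpha\,\hat\nu(\omega)\,\psi(\omega/\sqrt2).
\end{equation}
\end{lemma}

\begin{proof}
If $b=0$ then $\alpha=0$ and any $\nu$ works, so let $b\ne0$. Put
$\beta=\sqrt2\,b$ and $K=3L/\sqrt2$. Then Lemma~\ref{LEM:normal} applies, with
$1-r=2\rho^2-1$ and $3K|\beta|^3=18L|b|^3$.

For $0<\theta_1\le\theta_2$, the function
$\Pi(t)=\kappa\int_{\theta_1}^{\theta_2}e^{-\theta|t|}\,d\theta$ has Fourier
transform $\kappa\ln[(\theta_2^2+\omega^2)/(\theta_1^2+\omega^2)]$. So the
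compound Poisson distribution
$(\theta_1/\theta_2)^{2\kappa}\sum_{n\ge0}\Pi^{*n}/n!$ has characteristic
function
\[
 \chi_{\theta_1,\theta_2}(\omega)
 =\left(\frac{1+\omega^2/\theta_2^2}{1+\omega^2/\theta_1^2}\right)^\kappa.
\]
(This is the classical self-decomposability of the symmetrized Gamma
distribution.) Take $\theta_1=1/\sqrt2$ and $\theta_2=1/(\sqrt2\rho)\le1$.
After replacing $\omega$ by $\sqrt2\,\omega$ and dividing by $\psi(\omega)$,
equation~\eqref{EQ:split} reads
\begin{equation}
\label{EQ:nu}
 \alpha\,\hat\nu(\sqrt2\,\omega)=\chi_{\theta_2,1}(\omega)
 \left[(1+i\beta\omega)e^{-\omega^2/2}\chi_{\theta_1,\theta_2}(\omega)
 -(1-\alpha)e^{i\beta\omega-(1-r)\omega^2/2}\right].
\end{equation}
Let $g(t)=(1+\beta t)\phi(t)=\phi(t)-\beta\phi'(t)$. The bracket is the Fourier
transform of
\[
 f=\rho^{2\kappa}\Big[g-e^{-3K|\beta|^3}\phi_{1-r}(\cdot-\beta)
 +\sum_{n\ge1}g*\Pi^{*n}/n!\Big],
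\]
and setting $\omega=0$ shows $\int f=\alpha$. It suffices to prove $f\ge0$. For
then $\nu$ can be taken as the distribution of $(S_1+S_2)/\sqrt2$, where $S_1$
has density $f/\alpha$ and $S_2$ is independent with characteristic function
$\chi_{\theta_2,1}$.

Since $\theta_2\le1$, both $|\Pi'|\le\Pi$ and
$\Pi(t)\ge\kappa(\theta_2-\theta_1)e^{-|t|}$ hold. Also
$\theta_2-\theta_1\ge\beta^2/(4\sqrt2)$, $|\beta|\le1/32$, and
$\mean[e^{-|N|}]\ge e^{-\sqrt{2/\pi}}\ge0.45$. Hence
\[
 g*\Pi(t)=\phi*(\Pi-\beta\Pi')(t)\ge(1-|\beta|)\,\phi*\Pi(t)
 \ge\kappa\beta^2e^{-|t|}/14.
\]
In particular every term of the sum over $n$ is nonnegative. For $|t|>K$, the
hypothesis gives $|\beta|\le\sqrt2\,\kappa e^{L^2}\le\sqrt2\,\kappa e^{t^2/4}$,
so
\[
 \tfrac13|\beta t|^3\phi(t)\le\frac{\kappa\beta^2|t|^3e^{-t^2/4}}{3\sqrt\pi}
 \le\kappa\beta^2e^{-|t|}/14.
\]
The last step holds because $14t^3e^{t-t^2/4}$ is decreasing for $t\ge8$ and is
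less than $3$ at $t=8$. Lemma~\ref{LEM:normal} now gives $f\ge0$.
\end{proof}

The step sizes of the routine are set using the decreasing function
\[
 \Lambda(u)=\left[16+\ln\left(1+\frac1{\kappa(1+u)}\right)\right]^{1/2},
 \qquad u\ge0.
\]

\begin{center}
\begin{tabular}{rl}
\toprule
\multicolumn{2}{l}{\shift{} \quad \emph{Input:} $\tau,\kappa$}\\
\midrule
1) & $n_0\leftarrow\lceil1/\tau\rceil$, \ $a\leftarrow$ the average of $n_0$
     draws of $X$\\
2) & Make $n_0$ more draws of $X$. \ $y\leftarrow a$, $w\leftarrow1$,
     $s\leftarrow\tau$\\
3) & Repeat\\
4) & \quad $\hat V\leftarrow(1+\kappa)\,[\,1/n_0+{}$average of $(X-a)^2$ over
     all draws made after line 1$\,]$\\
5) & \quad $L\leftarrow\Lambda(\hat Vw/s)$, \
     $h\leftarrow1/(\hat Vw/s+200L)$, \ $A\leftarrow\ex(1)$\\
6) & \quad If $hsA\ge w$, then draw $Z$, output $y+sZ$, and stop\\
7) & \quad $w\leftarrow w-hsA$. \ Draw $X$. \ $b\leftarrow h(X-a)$. \
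     Take $\rho,\alpha,\nu$ from Lemma~\ref{LEM:split}\\
8) & \quad With probability $1-\alpha$: \ $y\leftarrow y+sb$, \
     $s\leftarrow\rho s$\\
9) & \quad Otherwise: \ draw $S\sim\nu$, \ $y\leftarrow y+sS$, \
     $s\leftarrow s/\sqrt2$\\
\bottomrule
\end{tabular}
\end{center}

Lemma~\ref{LEM:split} applies in line 7 because $L\ge4$,
$|b|\le h\le1/(200L)$, and $h\le1/(1+\hat Vw/s)\le\kappa e^{L^2}$.
Lemma~\ref{LEM:shiftcost} below shows that the routine stops with probability
1.

\begin{lemma}
\label{LEM:exact}
For every distribution of $X$ on $[0,1]$, the output of \shift{} has the
distribution of $\mu+\tau Z$.
\end{lemma}

\begin{proof}
Fix $\omega$, put $d=\mu-a$, and let $M=e^{i\omega(y+wd)}\psi(s\omega)$. When
the routine stops, set $w=0$ and freeze the state. Condition on the history
before a pass through the loop, and let $\lambda=hs$.

By~\eqref{EQ:split} evaluated at $s\omega$, lines 8 and 9 multiply
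$e^{i\omega y}\psi(s\omega)$ on average by $1+i\omega sb$. This factor has mean
$1+i\omega\lambda d$. So the expected value of $M$ after the pass is
\[
 e^{i\omega y}\psi(s\omega)\left[e^{-w/\lambda}
 +\int_0^{w/\lambda}(1+i\omega\lambda d)\,e^{-t+i\omega(w-\lambda t)d}\,dt
 \right]=e^{i\omega y}\psi(s\omega)e^{i\omega wd}.
\]
Thus $M$ is a bounded martingale. It starts at
$e^{i\omega\mu}\psi(\tau\omega)$, and the mean of its final value is the
characteristic function of the output.
\end{proof}

To turn absolute error into relative error, $\tau$ is chosen by a short run of
\gbas{}.

\begin{fact}[Huber~\cite{huber2013}]
\label{FCT:gbas}
For each draw of $X$, flip a $\bern(X)$ coin and draw an independent $\ex(1)$
variable. Stop at the $j$th head, and let $R$ be the sum of the exponentials.
Then $R\sim\gammadist(j,\mu)$, and the expected number of draws is $j/\mu$.
\end{fact}

\begin{center}
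\begin{tabular}{rl}
\toprule
\multicolumn{2}{l}{\nmas{} \quad \emph{Input:} $j,\kappa,\gamma$}\\
\midrule
1) & Generate $R$ as in Fact~\ref{FCT:gbas}. \ $\tau\leftarrow\gamma j/R$\\
2) & $\hat\mu\leftarrow\shift(\tau,\kappa)$, run on fresh draws\\
\bottomrule
\end{tabular}
\end{center}

Here $G=\mu R/j\sim\gammadist(j,j)$ and $\tau=\gamma\mu/G$. Given $G$,
Lemma~\ref{LEM:exact} says that $\hat\mu/\mu-1\sim\gamma Z/G$. This
is~\eqref{EQ:law}. Since $\mean[Z]=0$ and $\mean[1/G]<\infty$, the estimate is
unbiased.

The estimate can be negative. If that is undesirable, use
$|\hat\mu|/\mean|1+\gamma Z/G|$. This is also unbiased, also has a known
relative error distribution, and has no larger variance.

\section{Upper bounds on running time}
\label{SEC:upper}

Until the end of the proof of Lemma~\ref{LEM:shiftcost}, condition on $a$. Let
\[
 \bar v=\mean[(X-a)^2]+1/n_0,\qquad V=(1+\kappa)\bar v\le4,
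\]
so that $\hat V$ is an estimate of $V$. The progress of \shift{} is measured by
$x=w/s$, with $x=0$ after stopping, through the potential
\[
 U(x)=Vx^2+4500\,\Psi(x),\qquad\text{where }\Psi(x)=x\Lambda(Vx).
\]
Since $2\Lambda(u)\Lambda'(u)\ge-1/(1+u)$ and $\Lambda\ge4$,
\begin{equation}
\label{EQ:slow}
 \frac{d}{du}[u\Lambda(u)]\ge\Lambda(u)-\frac1{2\Lambda(u)}
 \ge\frac{31}{32}\Lambda(u).
\end{equation}

\begin{lemma}
\label{LEM:drift}
Condition on the history before a pass through the loop. Let
$\Delta=|V/\hat V-1|$, let $P$ be the chance that the pass draws an $X$, and
let $x'$ be the value of $x$ after the pass. Then
\[
 P+\mean[U(x')]-U(x)\le300P\Delta^2.
\]
\end{lemma}

\begin{proof}
Here $P=1-e^{-x/h}$ and $x'=(x-hA)_+\,\xi$, where $\xi$ is $1/\rho$ in line 8
and $\sqrt2$ in line 9. The factor $\xi\ge1$ is independent of $A$.

Note $\rho^{-2}-1\le b^2+13L|b|^3$ and
$\alpha\le\kappa(\rho^{-2}-1)+18L|b|^3$. So
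\[
 \mean[\xi^2\mid b]-1\le\rho^{-2}-1+\alpha\le(1+\kappa)b^2(1+31L|b|).
\]
Since $|b|\le h$ and $Lh\le1/200$, this gives
\[
 \mean[\xi^2]-1\le Vh^2(1+31Lh),\qquad
 \mean[\xi]-1\le(\mean[\xi^2]-1)/2\le0.58Vh^2.
\]
Integration gives $\mean[\min\{x,hA\}]=hP$ and
$\mean[(x-hA)_+^2]=x^2-2hx+2h^2P$. The latter is also at most $Px^2$. So with
$\theta=Vxh$,
\[
 \mean[Vx'^2]-Vx^2\le P\left[-2\theta+2Vh^2+\theta^2(1+31Lh)\right].
\]

Let $L_0=\Lambda(Vx)$. Because $\Lambda$ decreases, $\Psi(\xi t)\le\xi\Psi(t)$,
and by~\eqref{EQ:slow}, $\Psi'\ge(31/32)L_0$ on $[0,x]$. Therefore
\[
 \mean[\Psi(x')]-\Psi(x)\le-\tfrac{31}{32}L_0hP+P\Psi(x)(\mean[\xi]-1)
 \le PL_0h\left(0.58\,\theta-\tfrac{31}{32}\right).
\]
As $2Vh^2\le Lh$, it remains to show that
\begin{equation}
\label{EQ:drift}
 (1-\theta)^2+31Lh\theta^2+Lh
 +4500L_0h\left(0.58\,\theta-\tfrac{31}{32}\right)\le300\Delta^2.
\end{equation}
By line 5, $\theta=(V/\hat V)(1-200Lh)$. Hence $0\le\theta\le1+\Delta$ and
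$|1-\theta|\le\Delta+200Lh$.

Suppose $\Delta\le1/4$. Then $(1-\theta)^2\le2\Delta^2+400Lh$, so the first
three terms of~\eqref{EQ:drift} total at most $2\Delta^2+450Lh$. Also
$L_0^2\ge L^2-\ln(5/4)\ge L^2/4$ and $0.58\theta-31/32\le-1/5$. So the last term
is at most $-450Lh$.

Suppose $\Delta>1/4$. Then $\max\{1,\theta\}\le5\Delta$, so the first three
terms total at most $30\Delta^2$. If $V\le\hat V$, then $\theta\le1$ and the
last term is negative. If $V>\hat V$, then $L_0\le L$, and the last term is at
most $22.5\cdot0.58\cdot5\Delta\le270\Delta^2$.
\end{proof}

\begin{lemma}
\label{LEM:shiftcost}
The expected number of draws made by \shift{} is at most
\[
 (1+\kappa)\frac{\sigma^2}{\tau^2}+C\,\frac{\Lambda(\sigma^2/\tau)}{\tau}+C.
\]
\end{lemma}

\begin{proof}
Regard the draws after line 1 as an infinite iid sequence. For $n\ge n_0$,
write the value of $\hat V$ computed from the first $n$ of them as
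$(1+\kappa)(\bar v+E_n)$. The corresponding $\Delta$ is
$\Delta_n=|E_n|/(\bar v+E_n)$. Let $\zeta_n=|E_n|\sqrt{n/\bar v}$. The
variables $(X-a)^2$ lie in $[0,1]$ and have variance at most $\bar v$, and
$n\bar v\ge1$. So Bernstein's inequality gives
$\prob(\zeta_n>t)\le2e^{-t^2/(2+t)}$.

If $|E_n|\le\bar v/2$, then $\Delta_n\le2\zeta_n/\sqrt{n\bar v}$. Otherwise,
since $\bar v+E_n\ge1/n$,
\[
 \Delta_n\le n|E_n|\le n|E_n|(2E_n/\bar v)^2=4\zeta_n^3/\sqrt{n\bar v}.
\]
Hence $\mean[\Delta_n^4]\le C/(n\bar v)^2$, and
$\sum_{n\ge n_0}\mean[\Delta_n^4]\le C/(n_0\bar v^2)$.

Let $T'$ be the number of draws made in the loop, and
$\eta=1/(2n_0\bar v)\le1/2$. Sum Lemma~\ref{LEM:drift} over the first $m$
passes, and use $U\ge0$ and $300\Delta^2\le\eta+C\Delta^4/\eta$:
\begin{align*}
 \mean[\min\{T',m\}]
 &\le U(1/\tau)+300\sum_{i=0}^{m-1}\mean[\ind(T'>i)\Delta_{n_0+i}^2]\\
 &\le U(1/\tau)+\eta\,\mean[\min\{T',m\}]+C/\bar v.
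\end{align*}
Rearranging and letting $m\to\infty$ gives
$\mean[T']\le(1+2\eta)(U(1/\tau)+Cn_0)$. Now $2\eta V/\tau^2\le2/\tau$ and
$V\ge\sigma^2$, so
\[
 \mean[T']\le V/\tau^2+C\Lambda(\sigma^2/\tau)/\tau+Cn_0.
\]
Finally, the mean of $V$ over $a$ is
$(1+\kappa)(\sigma^2+(\sigma^2+1)/n_0)\le(1+\kappa)\sigma^2+4\tau$, and lines 1
and 2 use $2n_0\le2+2/\tau$ draws.
\end{proof}

In \nmas{}, $1/\tau=G/(\gamma\mu)$, where $\mean[G]=1$ and
$\mean[G^2]=1+1/j$. Since $\Lambda(u)$ decreases and $u\Lambda(u)$ increases,
$G\Lambda(Gu)\le(1+G)\Lambda(u)$. So the running time of \nmas{} satisfies
\begin{equation}
\label{EQ:general}
 \mean[T]\le(1+\kappa)\left(1+\frac1j\right)\frac{\sigma^2}{\gamma^2\mu^2}
 +\frac j\mu+\frac C{\gamma\mu}\Lambda\left(\frac{\sigma^2}{\gamma\mu}\right)+C.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{THM:upper}]
Equation~\eqref{EQ:law} and unbiasedness were shown in
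Section~\ref{SEC:algorithm}. For the stated parameters, the variance of
$\gamma Z/G$ is $\gamma^2(1+2/j)j^2/((j-1)(j-2))=1/k$. Also
$\sqrt k\le j\le4\sqrt k$ and $k\le\gamma^{-2}\le k(1+C/j)$. As
$\sigma^2\le\mu$, the first two terms of~\eqref{EQ:general} total at most
$k\sigma^2/\mu^2+C\sqrt k/\mu$. For the third term, use
\[
 \Lambda(\sigma^2/(\gamma\mu))^2\le16+\ln(1+4\min\{\sqrt k,\mu/\sigma^2\}).
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:epsdelta}]
By~\eqref{EQ:law}, the chance of failure is
$\mean[2\tail(z(1+\epsilon)G/\sqrt{1+2\Gamma})]$. Because $t\phi(t)\le1/4$, the
derivative of the integrand in $\Gamma$ is at most $1/2$. So this chance is at
most $\mean[2\tail(z(1+\epsilon)G)]+\kappa/2$.

Let $H=\phi(z)/\tail(z)$, which lies in $[z,2z]$. Since $\tail$ is log-concave,
$2\tail(x)\le\delta e^{-H(x-z)}$. Also
$\mean[e^{-tG}]\le e^{-t+t^2/(2j)}$ for $t\ge0$. For $t=Hz(1+\epsilon)$, the
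choice of $j$ gives $t^2/(2j)\le Hz\epsilon/2$. So the chance of failure is at
most
\[
 \delta e^{-Hz\epsilon/2}+\epsilon\delta/4
 \le\delta(1-\epsilon/3)+\epsilon\delta/4<\delta.
\]
The first two terms of~\eqref{EQ:general} total at most
$z^2\sigma^2/(\epsilon\mu)^2+Cz^2/(\epsilon\mu)$. For the third term,
$\epsilon/(2z)\le\gamma\le\epsilon$, and so
$\Lambda(\sigma^2/(\gamma\mu))^2\le
16+\ln(1+2\delta^{-1}\min\{1/\epsilon,\mu/\sigma^2\})$.
\end{proof}

\section{Lower bounds on running time}
\label{SEC:lower}

Let $\kl$ denote Kullback--Leibler divergence. The following standard fact is
Wald's identity for the log-likelihood ratio~\cite{wald} combined with the data
processing inequality.

\begin{fact}
\label{FCT:wald}
If an algorithm has output distributions $f$ and $g$ when run on iid draws from
$P$ and $Q$ respectively, then $\kl(f\|g)\le\mean_P[T]\kl(P\|Q)$.
\end{fact}

\begin{lemma}
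\label{LEM:gamma}
If an algorithm for coins has $p/\hat p\sim\gammadist(k,k-1)$ for all
$p\in(0,1)$, then $\mean_p[T]\ge k/p$ for all $p\in(0,1)$.
\end{lemma}

\begin{proof}
Fact~\ref{FCT:wald} gives
$k(\ln(p/p')+p'/p-1)\le\mean_p[T]\kl(\bern(p)\|\bern(p'))$. Divide by
$\ln(1/p')$ and let $p'\to0$.
\end{proof}

The next lemma is a case of Wolfowitz's sequential Cram\'er--Rao
bound~\cite{wolfowitz1947}. A proof is included to show that no regularity
conditions are needed.

\begin{lemma}
\label{LEM:first}
If an algorithm is unbiased with $\var(\hat\mu/\mu)\le1/k$ for all
distributions on $[0,1]$ with $\mu>0$, or for all coins with $p>0$, then
$\mean[T]\ge k\sigma^2/\mu^2$ for each of them.
\end{lemma}

\begin{proof}
Let $P$ be such a distribution with $\sigma>0$, and let
$Q(dx)=(1+t(x-\mu))P(dx)$. Then $Q$ has mean $\mu+t\sigma^2$, and
$\kl(P\|Q)=t^2\sigma^2/2+O(t^3)$ as $t\to0$. Let $f$ and $g$ be the densities of
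the two outputs with respect to a common measure. Taylor's formula, followed by
the Cauchy--Schwarz inequality applied to $\int(y-\mu)(g-f)=t\sigma^2$, gives
\[
 \kl(f\|g)=\int_0^1(1-s)\int\frac{(f-g)^2}{sf+(1-s)g}\,ds
 \ge\frac{t^2\sigma^4}{2(\mu^2/k+O(t))}.
\]
Apply Fact~\ref{FCT:wald} and let $t\to0$.
\end{proof}

For the rest of the section, fix an algorithm as in Theorem~\ref{THM:lower} and
let $W=\hat p/p$. There is no loss in assuming $D\ge0$. Take $k$ to be larger
than a suitable absolute constant; in part (b) this follows from
$\epsilon\le\epsilon_0$.

\begin{lemma}
\label{LEM:twopoint}
Let $q=0$. If $\prob(|W-1|>t)\le\alpha$ for some $t\in(0,1/2]$ and
$\alpha\in(0,1/4]$, then $D\ge\ln(1/\alpha)/(9t)$.
\end{lemma}

\begin{proof}
Let $p'=pe^{-3t}$, so that $(1+t)p'<(1-t)p$. The event $\hat p\ge(1-t)p$ has
chance at least $1-\alpha$ under $p$ and at most $\alpha$ under $p'$. So the
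divergence between the outputs is at least
$(1-2\alpha)\ln((1-\alpha)/\alpha)\ge\ln(1/\alpha)/3$. As $p\to1$,
$\kl(\bern(p)\|\bern(p'))\to3t$ and $\limsup\mean_p[T]\le D$. Apply
Fact~\ref{FCT:wald}.
\end{proof}

The remaining arguments put a prior on $p$, as in Wolfowitz~\cite{wolfowitz1950}.
The distribution of $W$ is then a mixture of rescaled posterior distributions
of $1/p$. For a nearly efficient algorithm there can be very little mixing, so
$W$ inherits the shape of the posterior. But the posterior is much more skewed
near $p=1$ than near $p=1/2$, while the distribution of $W$ must be the same in
both cases. Write $a\asymp b$ when $c\le a/b\le C$.

\begin{lemma}
\label{LEM:beta}
Let $p\sim\betadist(A,B)$, $n=A+B$ and $m=\min\{A,B\}\ge10$. Write
$1/p=\mean[1/p](1+\sqrt r\,\zeta)$, where $\zeta$ has mean $0$ and variance
$1$. Then
\[
 r=\frac{B}{(n-1)(A-2)},\qquad m\asymp\frac{(B/n)^2}{r}.
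\]
The total variation distance between $\zeta$ and $N$ is at most $Cm^{-1/2}$.
Moreover, there is a number $g\asymp m^{-1/2}$ such that for all $t$,
\[
 \left|\prob(\zeta>t)-\tail(t)-\tfrac13g\,(t^2-1)\phi(t)\right|\le Cm^{-3/4}.
\]
\end{lemma}

\begin{proof}
The formula for $r$ follows from $v_0:=\mean[1/p]=(n-1)/(A-1)$ and
$\mean[p^{-2}]=v_0(n-2)/(A-2)$. It gives $(B/n)^2/r\asymp AB/n\asymp m$.

The rest is Stein's method. The density $h$ of $1/p$ is proportional to
$(v-1)^{B-1}v^{-n}$ on $v>1$, so $[v(v-1)h(v)]'=-(A-1)(v-v_0)h(v)$. For bounded
Lipschitz $f$, integration by parts gives
\[
 \mean[\zeta f(\zeta)]
 =\mean\left[\left(1+g\zeta+\frac{\zeta^2-1}{A-1}\right)f'(\zeta)\right],
 \qquad g=\frac{2v_0-1}{(A-1)v_0\sqrt r}\asymp m^{-1/2}.
\]
For a Borel set $E$, the equation $f'(x)-xf(x)=\ind(x\in E)-\prob(N\in E)$ has a
bounded solution with $|f'|\le2$~\cite[Lemma~2.4]{cgs}. Therefore
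\[
 \prob(\zeta\in E)-\prob(N\in E)=-g\,\mean[\zeta f'(\zeta)]+O(1/m),
\]
which proves the total variation bound. Couple $\zeta$ and $N$ so that they
differ with chance at most $Cm^{-1/2}$. Then Cauchy--Schwarz gives
$|\mean[\zeta f'(\zeta)]-\mean[Nf'(N)]|\le Cm^{-1/4}$. Finally, for
$E=(t,\infty)$, normal integration by parts gives
\begin{align*}
 (t^2-1)\phi(t)&=\mean[(N^3-3N)(f'(N)-Nf(N))]\\
 &=-3\mean[(N^2-1)f(N)]=-3\mean[Nf'(N)].\qedhere
\end{align*}
\end{proof}

For $u$ with $\max\{q,k^{-1/8}\}\le u\le1/4$, let \emph{prior $u$} be
$p\sim\betadist(A_0,B_0)$, where $B_0=k^{1/8}$ and $A_0+B_0=B_0/(2u)$. Thus
$\mean[1-p]=2u$ and $A_0\ge B_0$. Let $\F$ be generated by the auxiliary
randomness and the flips up to time $T$. Given $\F$, $p\sim\betadist(A,B)$,
where $A-A_0$ and $B-B_0$ count the heads and the tails. Use the notation of
Lemma~\ref{LEM:beta} for this posterior. Then $m\ge k^{1/8}$, and
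\[
 W=\bar W(1+\sqrt r\,\zeta),\qquad\text{where }\bar W=\hat p\,\mean[1/p\mid\F].
\]
The distribution of $W$ does not depend on $u$.

\begin{lemma}
\label{LEM:prior}
Under prior $u$, with $\eta=(D+\sqrt k)/(uk)$,
\[
 \mean[1/r]+2\le k(1+\eta),\qquad\mean[B/n]=2u,\qquad
 \mean[(B/n)^{-2}]\le u^{-2}.
\]
\end{lemma}

\begin{proof}
For integers $1\le i\le B_0/4$,
\[
 \mean[(1-p)^{-i}]=\prod_{l=1}^i\frac{A_0+B_0-l}{B_0-l}
 \le\left(\frac2{3u}\right)^i.
\]
Since $B/n=\mean[1-p\mid\F]$, the second claim is immediate and the third
follows from Jensen's inequality.

Next, $1/r\le nA/(B-1)=\mean[np/(1-p)\mid\F]$, and $n=T+B_0/(2u)$. Take
$i=\lfloor B_0/4\rfloor$ and use
$\max\{1,q/(1-p)\}\le1+(u/(1-p))^i$. Then~\eqref{EQ:hyp} gives
\[
 \mean[1/r]\le k+k(2/3)^i+D/u+B_0/(2u^2).
\]
For large $k$ the second term is at most $1$, and the last is at most
$k^{1/4}/(2u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:lower}(a)]
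Increasing $q$ preserves~\eqref{EQ:hyp}. So assume $q\ge k^{-1/8}$, which
changes the logarithm in the claim by a factor of at most 8. Put
$d=\sqrt{\ln(1/q)}$ and $D'=1+D/\sqrt k$, so that $\eta=D'/(u\sqrt k)$. Taking
$q_0$ small makes $d$ as large as needed, and in particular $d\ge3$. It is
therefore enough to show $D'\ge cd$, and it can be assumed that $D'\le d$.

Let $Y=\sqrt k(W-1)$. The plan is to estimate $\prob(Y>d)$ under two priors.

\emph{Step 1: there is little mixing.} Given $\F$, the mean and standard
deviation of $Y$ are $M=\sqrt k(\bar W-1)$ and $S=|\bar W|\sqrt{kr}$. The
hypotheses give $\mean[M]=0$ and $\mean[M^2+S^2]\le1$. Let
$\Sigma=(S^2+M^2/2)^{1/2}$. By Cauchy--Schwarz,
\[
 1=(\bar W+(1-\bar W))^2\le\left(r\bar W^2+(1-\bar W)^2/2\right)(1/r+2)
 =\Sigma^2(1/r+2)/k.
\]
So $\mean[\Sigma^{-2}]\le1+\eta$ by Lemma~\ref{LEM:prior}. Adding this to
$\mean[\Sigma^2+M^2/2]\le1$ gives
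\[
 \mean[(\Sigma-1/\Sigma)^2+M^2/2]\le\eta.
\]
Now $(S-1)^2\le2(\Sigma-1)^2+M^2\le2(\Sigma-1/\Sigma)^2+M^2$, so
$\mean[(S-1)^2]\le2\eta$. Also $S^2\ge2-\Sigma^{-2}-M^2/2$, so
$1-2\eta\le\mean[S^2]\le1$. Put $\Delta=M^2+(S-1)^2$. Since
$2(S-1)=S^2-1-(S-1)^2$,
\begin{equation}
\label{EQ:mixing}
 \mean[\Delta]\le4\eta,\qquad-2\eta\le\mean[S-1]\le0.
\end{equation}

\emph{Step 2: the conditional tail.} Let $\good$ be the event
$\Delta\le1/4$. On $\good$, both $\bar W$ and $S$ lie in $[1/2,3/2]$. So
$r\asymp1/k$, $m\asymp k(B/n)^2$, and $t=(d-M)/S$ lies in $[1,3d]$. By
Lemma~\ref{LEM:beta}, on $\good$,
\begin{equation}
\label{EQ:cond}
 \prob(Y>d\mid\F)=\tail(t)+\tfrac13g\,(t^2-1)\phi(t)+O(g^{3/2}),
 \qquad g\asymp\frac{n}{B\sqrt k}.
\end{equation}
The middle term is nonnegative, and Lemma~\ref{LEM:prior} gives
$\mean[g^2\ind(\good)]\le C/(u^2k)$.

As a function of $(M,S)$, $\tail(t)$ has linear approximation $\tail(d)+\ell$
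at $(0,1)$, where $\ell=\phi(d)(M+d(S-1))$. The following hold everywhere:
\begin{align}
 \tail(t)\ind(\good)+\ind(\good^c)&\le\tail(d)+\ell+C\Delta,\label{EQ:up}\\
 \tail(t)\ind(\good)&\ge\tail(d)+\ell-Cd\,\phi(d)\Delta.\label{EQ:down}
\end{align}
On $\good$, inequality~\eqref{EQ:up} holds because the second partial
derivatives of $\tail(t)$ are bounded by an absolute constant.
For~\eqref{EQ:down}, note that $|(\ln\tail)'(t)|\le2t$ and
$|(\ln\tail)''(t)|\le1$, while the first and second partial derivatives of $t$
are $O(d)$. So on $\good$,
$\ln\tail(t)\ge\ln\tail(d)+\ell/\tail(d)-Cd^2\Delta$. Now use $e^x\ge1+x$ and
$\tail(d)\le\phi(d)/d$. Off $\good$, both inequalities hold for large $C$,
since there $\Delta>1/4$ and $\tail(d)+|\ell|\le Cd\,\phi(d)\Delta$.

\emph{Step 3: two priors.} Under prior $u=1/4$, combining~\eqref{EQ:mixing},
\eqref{EQ:cond} and~\eqref{EQ:up} gives
\begin{equation}
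\label{EQ:half}
 \prob(Y>d)\le\tail(d)+CD'/\sqrt k.
\end{equation}

Now take prior $u=q$. Here $\eta\le dk^{-3/8}$ and $d^2\le\ln k$. So by Markov's
inequality, the events $\Delta\le1/(4d^4)$ and $B/n\le8q$ each have chance at
least $3/4$. When both occur, $|t-d|\le2/d$, and the middle term
of~\eqref{EQ:cond} is at least $cd^2\phi(d)/(q\sqrt k)$. The error term
of~\eqref{EQ:cond} contributes at most $C(q\sqrt k)^{-3/2}$ to the mean, and
$(q\sqrt k)^{-1/2}\le q$. With~\eqref{EQ:mixing} and~\eqref{EQ:down}, this gives
\[
 \prob(Y>d)\ge\tail(d)+\frac{\phi(d)(cd^2-CdD')-Cq}{q\sqrt k}.
\]
Comparing with~\eqref{EQ:half}, $\phi(d)(cd^2-CdD')\le CqD'$. Since
$\phi(d)=\sqrt{q/(2\pi)}$, it follows that $D'\ge cd$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:lower}(b)]
If $\delta<\epsilon^{1/32}$, then $\ln(1/(\epsilon\delta))\le33\ln(1/\delta)$,
and Lemma~\ref{LEM:twopoint} with $t=\epsilon$ and $\alpha=\delta$ suffices.

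So let $\delta\ge\epsilon^{1/32}$. Then $\delta\ge k^{-1/64}$, $z^2\le\ln k$,
and $\epsilon\le t_0:=\sqrt{(\ln k)/k}$. Also
$\ln(1/(\epsilon\delta))\le\ln k$, so it is enough to show
$D\ge c\sqrt{k\ln k}$. Assume $D\le k^{3/4}$, and use prior $u=1/4$. Then
$\eta\le8k^{-1/4}$.

Let $Q=\prob(|W-1|\le\epsilon\mid\F)$ and $F(x)=2\Phi(\sqrt x)-1$. The first
claim is that
\begin{equation}
\label{EQ:cover}
 Q\le F(\epsilon^2/r)+C_1k^{-1/32}
\end{equation}
for an absolute constant $C_1$. If $\bar W\ge1-k^{-1/32}$, the event confines
$\zeta$ to an interval of half-length at most
$(1+2k^{-1/32})\epsilon/\sqrt r$. Then~\eqref{EQ:cover} follows from the total
variation bound in Lemma~\ref{LEM:beta}. If $0<\bar W<1-k^{-1/32}$, the event
forces $\sqrt r\,\zeta\ge k^{-1/32}/2$. Since $r\le2k^{-1/8}$, Chebyshev's
inequality gives $Q\le8k^{-1/16}$. If $\bar W\le0$, then $Q=0$.

The function $F$ is concave, with $F(z^2)=1-\delta$ and
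$F'(x)=\phi(\sqrt x)/\sqrt x$. So
\[
 J=F(z^2)+F'(z^2)(\epsilon^2/r-z^2)+C_1k^{-1/32}-Q
\]
is nonnegative. Since $\mean[Q]\ge1-\delta$, Lemma~\ref{LEM:prior} gives
$\mean[J]\le z\phi(z)\eta+C_1k^{-1/32}\le Ck^{-1/32}$.

If $r\ge2/k$, then $\epsilon^2/r\le z^2/2$, and so
\[
 J\ge\int_{z^2/2}^{3z^2/4}(F'(x)-F'(z^2))\,dx
 \ge\frac14\left(\frac2{\sqrt3}-1\right)z\phi(z)\ge c\delta.
\]
If $r<2/k$ and $Q\le1/2$, then $J\ge F(1/2)-1/2>0.02$. So by Markov's
inequality, outside an event of chance $Ck^{-1/64}$, both $r<2/k$ and $Q>1/2$.

When both hold, Lemma~\ref{LEM:beta} shows that $|\sqrt r\,\zeta|\le2t_0$ except
with conditional chance $Ck^{-1/16}<1/2$. Because $Q>1/2$, this event meets the
event $|W-1|\le\epsilon$, which forces $|\bar W-1|\le Ct_0$. Consequently
$\prob(|W-1|>Ct_0)\le Ck^{-1/64}$. Lemma~\ref{LEM:twopoint} now gives
$D\ge c(\ln k)/t_0=c\sqrt{k\ln k}$.
\end{proof}

Inequality~\eqref{EQ:cover} also shows that the constant $z^2$ cannot be
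lowered. Fix $\delta$ and $0<z'<z$, and suppose that as $\epsilon\to0$ there
were such algorithms with $q=0$, $k=z'^2/\epsilon^2$ and $D=o(k)$. Then
Lemma~\ref{LEM:prior} and Jensen's inequality would give
$1-\delta\le F(z'^2)+o(1)$, which is false.

\section{Conclusions}

Unbiasedness and an exactly known relative error distribution cost nothing to
first order. For every $[0,1]$ random variable, the leading term $k/\mu$ in the
running time of \gbas{} can be replaced by the Cram\'er--Rao value
$k\sigma^2/\mu^2$. For a fixed distribution with $\sigma>0$, the excess is
$O(\sqrt k)$ draws. For coins, the smallest possible value of
$\sup_p\,(p\,\mean_p[T]-k(1-p))$ is of order exactly $\sqrt{k\ln k}$.

The constants in the second-order terms have not been optimized, and those
given by the proofs are large. So the bounds show a gain over \gbas{} only when
$\sqrt k\,(1-\sigma^2/\mu)$ is large. The best constants remain open.

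\end{document}
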